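\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fancybox}
\usepackage{enumitem}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Asm}{\mathfrak{Asm}(K_1)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\defeq}{\mathrel{\overset{\text{\tiny def}}{=}}}

\title{On Intensional Fixed Points in Assemblies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kavvos's thesis on intensional recursion ends with the theorem that the
assemblies on Kleene's first algebra $K_1$ form a model of the modal calculus
iPCF v2.0, in which L\"ob's rule is realized by the Second Recursion Theorem.
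The substance of that theorem is the existence of intensional fixed points,
with parameters, at a certain family of higher types.

We give a short, self-contained proof. A two-case induction shows that these
types are precomplete in the sense of Ershov, and one diagonal step then
produces the fixed points. No fact about computability is needed beyond the
universal function and the s-m-n theorem.

Replacing one index in the proof by a search gives more: the fixed points can
be chosen to commute with substitution. The model can therefore be made
natural, a point the thesis leaves open. We also show that it cannot be made
weakly extensional, and that its fixed points do not extend to all types.
\end{abstract}

\section{Introduction}

\subsection{Intensional Recursion}

A program recurses \emph{intensionally} when it is handed its own code, and is
free to treat that code as data. The Second Recursion Theorem (SRT) of
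\citet{Kleene1938} says that such programs exist. \citet{Kavvos2017} gave this
phenomenon a type. If $\Box A$ is the type of code for values of type $A$,
then the SRT leads from $\Box A \to A$ to $A$, which is L\"ob's rule.

To support this reading he designed a modal $\lambda$-calculus, Intensional
PCF, and a notion of model for a fragment of it called iPCF v2.0. The closing
theorem of his thesis (\S 8.6) states that ordinary computability, in the form
of the category $\Asm$ of assemblies, is such a model.

\subsection{Objectives}

Our aim is to prove that theorem as directly as we can. The original argument
introduces three auxiliary notions: intensional retractions,
$(Q,X)$-enumerations, and intensional parametric weak point-surjections. It
constructs retractions and enumerations in $K_1$, transports the enumerations
to higher types, and converts them into weak point-surjections. It then applies
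an intensional, parametric version of the theorem of \citet{Lawvere1969}, whose
proof relies on a calculus of co-Kleisli liftings (\emph{op.\ cit.},
\S\S 7.1--7.4 and 8.5--8.6).

All of this can be replaced by one observation:
\begin{center}
\shadowbox{\begin{minipage}{0.85\textwidth}\centering
At the types in question, any computation that \emph{might} return code
can be turned into code for the same value, without being run.
\end{minipage}}
\end{center}
This property is a form of the \emph{precompleteness} of
\citet{Ershov1973,Ershov1975}, and the diagonal step that exploits it is
Kleene's and Ershov's; see \citet[\S 3]{Barendregt2019} for a modern account.
What we contribute is its use for this theorem, and the consequence for
naturality. We prove the step in place, and invoke no result of the thesis.

\subsection{A Road Map}

In \S\ref{sec:scene} we recall the definitions and check the routine
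structure. The argument proper is \S\ref{sec:build}, and \S\ref{sec:model}
states the theorem. In \S\ref{sec:nat} we strengthen it and mark its limits,
and in \S\ref{sec:conc} we compare it with other work.

\section{Setting the Scene}
\label{sec:scene}

The constructions in this section are those of \citet[\S\S 5.2, 7.1,
7.3]{Kavvos2017}.

We write $e \cdot a$ for the result of running the program with index $e$ on
input $a$. Application associates to the left, and $\simeq$ is Kleene equality.
We use two standard facts \citep{Rogers1987}. First, application is partial
computable, and every partial computable function has an index. Second, the
\emph{s-m-n theorem}: for each partial computable $\psi(n,a)$ there is a total
computable $s$ with $s(n) \cdot a \simeq \psi(n,a)$.

Fix an injective computable pairing $[a,b]$ with partial computable
projections, and a number $o$ to serve as a dummy argument. The thesis makes
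particular choices for both, on which nothing below depends.

\subsection{Assemblies}

An \emph{assembly} $X$ is a set $|X|$ in which each element is assigned a
non-empty set of natural numbers, its \emph{realizers}. A number $r$
\emph{tracks} a function $f : |X| \to |Y|$ just if, whenever $a$ realizes $x$,
the value $r \cdot a$ is defined and realizes $f(x)$.

An arrow of $\Asm$ is a function \emph{together with} a tracker. Arrows are
\emph{extensionally equal}, $f \sim g$, when their functions coincide.
Identities are tracked by an index of the identity, and a composite by an index
of the composite of the trackers. The laws of a category then hold up to
$\sim$, so we have a \emph{P-category} \citep{Cubric1998}. It has the following
structure.
\begin{itemize}
\item The object $\one$ has one element $\ast$, whose only realizer is $o$.
\item The realizers of $(x,y)$ in $X \times Y$ are the numbers $[a,b]$ where
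  $a$ realizes $x$ and $b$ realizes $y$. Projections and pairs of arrows are
  tracked by projecting and pairing realizers.
\item The elements of $Y^X$ are the functions that have a tracker, and the
  realizers of such a function are its trackers. Evaluation is tracked by
  $[e,a] \mapsto e \cdot a$. If $r$ tracks $f : Z \times X \to Y$, its currying
  $\lambda(f)$ is tracked by an s-m-n function $s$ with
  $s(c) \cdot a \simeq r \cdot [c,a]$.
\end{itemize}
The underlying functions are the set-theoretic ones. Hence pairing and currying
respect $\sim$, and the equations of a cartesian closed category hold up to
$\sim$.

In the assembly $\N$, the only realizer of $n$ is $n$. The \emph{ground
objects} are $\N_\bot$ and $\B_\bot$, with elements $\N + \{\bot\}$ and
$\{\mathsf{ff},\mathsf{tt},\bot\}$. In both, $e$ realizes $\bot$ just if
$e \cdot o$ is undefined. Otherwise $e$ realizes the number $e \cdot o$ in
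$\N_\bot$, and in $\B_\bot$ it realizes $\mathsf{ff}$ or $\mathsf{tt}$ according
as $e \cdot o$ is zero or positive. Thus, for a ground object $G$,
\begin{equation}
\text{every number $e$ realizes exactly one element of $G$, determined by
$e \cdot o$.}
\label{eq:ground}
\end{equation}

\subsection{The Exposure}

The modality is interpreted by pairing each element with a realizer:
\[
  |QX| \defeq \{\, (x,a) \mid a \text{ realizes } x \,\},
  \qquad \text{the only realizer of $(x,a)$ being $a$.}
\]
For an arrow $f$ with tracker $r$, put $Qf(x,a) \defeq (f(x), r \cdot a)$,
again with tracker $r$. Arrows are \emph{intensionally equal}, $f \approx g$,
just if $Qf \sim Qg$. This says that $f \sim g$ and that their trackers agree
on all realizers of elements of the domain.

We need four further arrows, each tracked by the identity:
\begin{align*}
  \epsilon &: QX \to X, & \epsilon(x,a) &\defeq x, \\
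  \delta &: QX \to Q^2X, & \delta(x,a) &\defeq ((x,a),a), \\
  m &: QX \times QY \to Q(X \times Y), &
    m((x,a),(y,b)) &\defeq ((x,y),[a,b]), \\
  m_0 &: \one \to Q\one, & m_0(\ast) &\defeq (\ast,o).
\end{align*}

\begin{prop}
\label{prop:exposure}
$(Q,\epsilon,\delta)$ is a \emph{product-preserving idempotent comonadic
exposure}. That is:
\begin{enumerate}[label=(\roman*)]
\item $Q\id \sim \id$, $Q(g \circ f) \sim Qg \circ Qf$, and $Qf \sim Qg$
  implies $f \sim g$;
\item $\pi_j \circ \langle f_1,f_2 \rangle \approx f_j$,
  $\langle \pi_1 \circ h, \pi_2 \circ h \rangle \approx h$, and any two
  parallel arrows into $\one$ are intensionally equal;
\item $m$ and $m_0$ are inverse, up to $\sim$, to
  $\langle Q\pi_1, Q\pi_2 \rangle$ and $Q\one \to \one$;
\item $\epsilon \circ Qf \sim f \circ \epsilon$,
  $\epsilon \circ m \sim \epsilon \times \epsilon$, and
  $\epsilon \circ m_0 \sim \id$;
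\item $\delta \circ Qf \sim Q^2f \circ \delta$,
  $\delta \circ m \sim Qm \circ m \circ (\delta \times \delta)$, and
  $\delta \circ m_0 \sim Qm_0 \circ m_0$;
\item $\delta_Q \circ \delta \sim Q\delta \circ \delta$,
  $\epsilon_Q \circ \delta \sim \id \sim Q\epsilon \circ \delta$, and
  $\delta \circ \epsilon_Q \sim \id$.
\end{enumerate}
\end{prop}

\begin{proof}
The equations in (i) follow from the choice of trackers, and the implication
holds because every element has a realizer. Items (ii) and (iii) hold because
every realizer of a pair is a pair of realizers, and $\ast$ has just one
realizer. Item (iv) is read off the definitions.

For $n \geq 1$, an element of $Q^nY$ has the form $(\cdots((y,b),b)\cdots,b)$,
so it is determined by its innermost pair $(y,b)$. In the three equations of
(v), both sides produce the innermost pairs $(f(x), r \cdot a)$,
$((x,y),[a,b])$ and $(\ast,o)$ respectively. Every arrow in (vi) leaves the
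innermost pair unchanged.
\end{proof}

\subsection{Fixed Points with Parameters}

A \emph{context} is an object $\Gamma = QB_1 \times \dots \times QB_n$, where
$n \geq 0$ and the $B_k$ are arbitrary assemblies. Each $\gamma \in |\Gamma|$
has exactly one realizer, which we call $c_\gamma$.

The \emph{lifting} $g^\ast : \Gamma \to QA$ of $g : \Gamma \to A$ is obtained by
applying $\delta$ to each factor, combining the results by $m$ and $m_0$, and
then applying $Qg$. The first two steps send $\gamma$ to $(\gamma,c_\gamma)$.
So, if $s$ is the tracker of $g$,
\begin{equation}
  g^\ast(\gamma) = (g(\gamma),\ s \cdot c_\gamma).
\label{eq:star}
\end{equation}

\begin{defn}
An \emph{intensional fixed point (IFP)} of $f : \Gamma \times QA \to A$ is an
arrow $f^\dagger : \Gamma \to A$ such that
\[
  f^\dagger \sim f \circ \langle \id, (f^\dagger)^\ast \rangle.
\]
The assembly $A$ \emph{has parametric IFPs} just if, for every context
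$\Gamma$, there is an operation $(-)^\dagger$ that assigns an IFP to each such
$f$.
\end{defn}

By \eqref{eq:star}, the task is to compute from $c_\gamma$ a realizer $a$ of an
element $x$ satisfying $x = f(\gamma,(x,a))$. The objects at which this is
required are the following.

\begin{defn}
The \emph{intensional exponential ideal} is the class of assemblies generated
by
\[
  I \quad ::= \quad \B_\bot \quad | \quad \N_\bot \quad | \quad I^{QZ},
\]
where $Z$ ranges over all assemblies.\footnote{The final statement in
\citet[\S 8.6]{Kavvos2017} is printed without the subscripts $\bot$, but its
proof concerns the lifted objects. It must: on $\N$, the successor has no fixed
point.}
\end{defn}

\section{Building Fixed Points}
\label{sec:build}

We first make the observation of the introduction precise, and then
diagonalise.

\begin{defn}
An assembly $A$ is \emph{precomplete} just if for every partial computable
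$\psi$ there are elements $x_0, x_1, \dots$ of $A$ and a total computable $d$
such that, for all $n$,
\begin{enumerate}[label=(P\arabic*)]
\item $d(n)$ realizes $x_n$; and
\item if $\psi(n)$ is defined and realizes $y$, then $y = x_n$.
\end{enumerate}
\end{defn}

In Ershov's setting every number names an element. That is not so in a
function space, and (P1) ensures that $d(n)$ is a realizer even when $\psi(n)$
is undefined or realizes nothing.

\begin{lem}
\label{lem:precomplete}
Every object of the intensional exponential ideal is precomplete.
\end{lem}

\begin{proof}
By induction on the object. Let $\psi$ be partial computable.

\smallskip
\noindent\textsc{Case}($G$ ground). Use s-m-n to choose $d$ with
$d(n) \cdot o \simeq \psi(n) \cdot o$, and let $x_n$ be the element that $d(n)$
realizes. Both conditions follow from \eqref{eq:ground}.

\smallskip
\noindent\textsc{Case}($A^{QZ}$). Apply the induction hypothesis to a partial
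computable $\psi'$ with $\psi'([n,a]) \simeq \psi(n) \cdot a$. This gives
elements $x'_p$ of $A$ and a total function $d'$. Define functions
$x_n : |QZ| \to |A|$ and, by s-m-n, a total computable $d$ by
\[
  x_n(z,a) \defeq x'_{[n,a]}, \qquad d(n) \cdot a = d'([n,a]).
\]
As $a$ is the only realizer of $(z,a)$, the number $d(n)$ tracks $x_n$, which
is (P1). If $\psi(n)$ tracks $y$, then $\psi'([n,a])$ realizes $y(z,a)$ for
every $(z,a) \in |QZ|$. Hence $y(z,a) = x'_{[n,a]} = x_n(z,a)$, which is (P2).
\end{proof}

\begin{thm}
\label{thm:diag}
Every precomplete assembly $A$ has parametric IFPs.
\end{thm}

\begin{proof}
Take $x_i$ and $d$ for the diagonal function $\psi(i) \simeq i \cdot i$. Let
$f : \Gamma \times QA \to A$ have tracker $r$. By (P1), each $(x_i,d(i))$ is an
element of $QA$. So, for every $\gamma \in |\Gamma|$ and every $i$, the number
\[
  h_\gamma(i) \defeq r \cdot [c_\gamma, d(i)]
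\]
is defined and realizes $f(\gamma,(x_i,d(i)))$. By (P2),
\begin{equation}
  j \cdot j = h_\gamma(j)
  \quad\Longrightarrow\quad
  x_j = f(\gamma,(x_j,d(j))).
\label{eq:key}
\end{equation}
Any index $j$ of $h_\gamma$ satisfies the antecedent, and s-m-n gives a total
computable $s$ such that $s(c_\gamma)$ is an index of $h_\gamma$. Put
$f^\dagger(\gamma) \defeq x_{s(c_\gamma)}$, tracked by an index of $d \circ s$.
For $j = s(c_\gamma)$, equation \eqref{eq:star} gives
$(f^\dagger)^\ast(\gamma) = (x_j,d(j))$. So the consequent of \eqref{eq:key}
says that $f^\dagger$ is an IFP of $f$.
\end{proof}

\section{The Model of iPCF v2.0}
\label{sec:model}

It remains to collect the pieces, following the definition of
\citet[\S 8.2]{Kavvos2017}.

\begin{defn}
An \emph{iPCF v2.0 model} is a cartesian closed P-category with a
product-preserving idempotent comonadic exposure, objects of numbers and
booleans that interpret the constants of PCF, and parametric IFPs at every
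object of the intensional exponential ideal that these two objects generate.
\end{defn}

\begin{thm}[Kavvos]
\label{thm:main}
$\Asm$ has parametric IFPs at every object of the intensional exponential
ideal. With the exposure $Q$ and the objects $\N_\bot$ and $\B_\bot$, it is an
iPCF v2.0 model.
\end{thm}

\begin{proof}
Lemma~\ref{lem:precomplete} and Theorem~\ref{thm:diag} give the IFPs. The
cartesian closed structure and the exposure were checked in \S\ref{sec:scene}.

The constants receive their usual meanings on flat domains, where their
equations hold, so we need only supply trackers. Numerals and truth values are
tracked by constant functions. For the strict successor, predecessor and zero
test, send $e$ to an index of the program that computes $e \cdot o$ and applies
the operation to the result. For the conditional, send $e,e',e''$ to an index of
the program that computes $e \cdot o$, and then returns $e' \cdot o$ if the
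result is positive, and $e'' \cdot o$ if it is zero. These indices are
computable by s-m-n.
\end{proof}

\subsection*{The G\"odel--L\"ob Axiom and the SRT}

For $A$ in the ideal, take $\Gamma = Q(A^{QA})$ and
$f = \mathsf{ev} \circ (\epsilon \times \id)$. The arrow
\[
  (f^\dagger)^\ast : Q(A^{QA}) \to QA
\]
has the type of the G\"odel--L\"ob axiom. It sends $(g,r)$ to a pair $(x,a)$
with $g(x,a) = x$.

In particular, let $A = \N_\bot^{Q\N}$, and let $F$ be a binary partial
computable function. By s-m-n there is an $r$ such that $r \cdot e \cdot n$ is
always defined and $r \cdot e \cdot n \cdot o \simeq F(e,n)$. This $r$ tracks
the map $g : QA \to A$ that sends $(x,e)$ to $F(e,-)$, with $\bot$ for
divergence. The resulting realizer $a$ satisfies
$a \cdot n \cdot o \simeq F(a,n)$ for all $n$. Up to the dummy argument, this is
the SRT.

\section{Naturality and Its Limits}
\label{sec:nat}

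In iPCF v2.0 a fixed point may have no free variables besides the one on which
it recurses. \citet[\S 8.4]{Kavvos2017} lifts this restriction for the models he
calls \emph{natural}. These are the ones in which
\[
  f \approx g \ \Longrightarrow\ f^\dagger \approx g^\dagger,
  \qquad\qquad
  (f \circ (k \times \id))^\dagger \approx f^\dagger \circ k
\]
for all $f,g : \Gamma \times QA \to A$ and all arrows $k : \Gamma' \to \Gamma$
between contexts. Whether $\Asm$ is natural is left open there (\S 9.2.3).

\subsection{Searching for the Fixed Point}

The obstacle is that our $j$ depends on a program for $h_\gamma$, and not merely
on its values. But \eqref{eq:key} accepts \emph{any} $j$ at which $h_\gamma$
meets the diagonal, and we can search for one.

\begin{thm}
\label{thm:natural}
The IFPs can be chosen so that $\Asm$ is a natural iPCF v2.0 model.
\end{thm}

\begin{proof}
Fix a computable enumeration of the numbers $i$ for which $i \cdot i$ is
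defined. For each $A$ in the ideal, fix $x_i$ and $d$ as in the proof of
Theorem~\ref{thm:diag}. Given $f$ and $\gamma$, let $j(\gamma)$ be the first
number $j$ in the enumeration with $j \cdot j = h_\gamma(j)$.

Each of these tests terminates, because $h_\gamma$ is total, and the test
succeeds at any index of $h_\gamma$. So $j(\gamma)$ exists and can be computed
from $c_\gamma$. Put $f^\dagger(\gamma) \defeq x_{j(\gamma)}$, tracked by
$c_\gamma \mapsto d(j(\gamma))$. This is an IFP by \eqref{eq:key}.

Both the value and the realizer that $f^\dagger$ produces at $\gamma$ now depend
only on the \emph{function} $h_\gamma$. If $f \approx g$, then $f$ and $g$ give
the same function $h_\gamma$, so $f^\dagger \approx g^\dagger$.

Finally, the tracker of $k$ must send $c_{\gamma'}$ to $c_{k(\gamma')}$, since
$k(\gamma')$ has no other realizer. Thus the function $h_{\gamma'}$ for
$f \circ (k \times \id)$ equals the function $h_{k(\gamma')}$ for $f$. It follows
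that $(f \circ (k \times \id))^\dagger$ and $f^\dagger \circ k$ produce the same
value and the same realizer at $\gamma'$.
\end{proof}

\subsection{What Cannot Be Improved}

The thesis also asks for IFPs at all types, and suspects that $\Asm$ is not
\emph{weakly extensional}. The latter condition is that currying preserve
$\approx$ and satisfy
$\lambda(f \circ (k \times \id)) \approx \lambda(f) \circ k$. Both matters can
be settled briefly.

\begin{prop}
In $\Asm$:
\begin{enumerate}[label=(\roman*)]
\item the object $Q\N_\bot$ does not have IFPs;
\item at $\N_\bot$, the equation defining IFPs cannot be strengthened from
  $\sim$ to $\approx$;
\item no choice of trackers for currying is weakly extensional.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:ground}, the map $e \mapsto e+1$ tracks both an arrow
$Q^2\N_\bot \to Q\N_\bot$ and an arrow $Q\N_\bot \to \N_\bot$. An IFP of the
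first, or an IFP up to $\approx$ of the second, would have a realizer $e$ with
$e = e+1$. This proves (i) and (ii).

For (iii), let $f : \N \times \N \to \N$ return $1$ on $(n,t)$ if $n \cdot n$
halts within $t$ steps, and $0$ otherwise. Let $f_0 : \one \times \N \to \N$ be
constantly $0$, and let $\bar n : \one \to \N$ pick out $n$. Write $s$ and $s_0$
for the trackers of $\lambda(f)$ and $\lambda(f_0)$.

If $n \cdot n$ diverges, then $f \circ (\bar n \times \id) \approx f_0$. Weak
extensionality would give $\lambda(f) \circ \bar n \approx \lambda(f_0)$, so
$s \cdot n = s_0 \cdot o$. If $n \cdot n$ halts, these two numbers track
different functions, so they differ. As $s \cdot n$ is always defined, this
would decide the halting problem.
\end{proof}

\section{Conclusions \& Related Work}
\label{sec:conc}

We have obtained the following.
\begin{enumerate}[label=(\roman*)]
\item The fixed points of Kavvos's model theorem, at all of its types and with
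  arbitrary contexts, come from one induction and one diagonal step.
\item A change in the choice of diagonal point makes the model natural.
\item Neither weak extensionality nor fixed points at all types can be had in
  this model.
\end{enumerate}
Our subject has been the concrete model. The thesis also gives a criterion for
IFPs in abstract P-categories, and studies the soundness of the interpretation
of syntax in an arbitrary model. Those are separate statements, which we have
neither used nor reproved.

\subsection*{Numberings and Diagonals}

The nearest antecedent of Theorem~\ref{thm:diag} is Ershov's recursion theorem
with parameters \citep[Theorem 3.2]{Barendregt2019}. The inductive step of
Lemma~\ref{lem:precomplete} is the familiar passage from a numbered set to its
computable sequences. Viewing the recursion theorem as a diagonal argument goes
back at least to \citet{Owings1973}. The implication \eqref{eq:key} also
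underlies the correspondence between fixed-point-free and diagonally
noncomputable functions \citep{Jockusch1989}, and that correspondence is the
source of the search in Theorem~\ref{thm:natural}.

\subsection*{Other Accounts of Intensional Recursion}

\citet{Bauer2017} studies Lawvere's theorem and the recursion theorem in
synthetic computability. \citet{Chen2022} build on Kavvos's P-categorical
semantics, but use separate modalities for \textsf{S4} and \textsf{GL} in order
to keep the logic consistent. \citet{Ikeda2026} proves an abstract fixed point
theorem for fibrations with codes, with a version of the SRT as an instance. We
know of no earlier proof of Theorem~\ref{thm:main} other than the one in the
thesis, and of no earlier proof of Theorem~\ref{thm:natural}.

\end{document}
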